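\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\title[Centralizers of coprime automorphisms]{A short proof of a theorem on centralizers of coprime automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite groups, coprime automorphisms, centralizers, graded Lie rings}
\subjclass[2020]{Primary 20D45; Secondary 20F40}

\begin{document}

\begin{abstract}
Suppose that a finite $p'$-group $G$ admits an action of an elementary abelian group $A$ of order $p^{k}$, where $k\geq 3$. Let $w(H)$ stand either for $\gamma_{k-2}(H)$ or for $H^{(d)}$, where $2^{d}+2\leq k$. Acciarri and Shumyatsky proved that if $w(C_{G}(a))$ is nilpotent of class at most $c$ for every nontrivial $a\in A$, then $w(G)$ is nilpotent of class bounded in terms of $c$, $k$ and $p$.

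We give a short proof which treats both cases at once and yields an explicit bound. It assumes only textbook facts on coprime action and on the Lie ring associated with a group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $p$ be a prime and let an elementary abelian $p$-group $A$ act on a finite $p'$-group $G$. For $B\leq A$ we write $C_{G}(B)$ for the subgroup of points fixed by $B$, and we put $A^{\#}=A\setminus\{1\}$. The terms of the lower central series and of the derived series of a group $H$ are written $\gamma_{i}(H)$ and $H^{(i)}$. A quantity is called ``$\{a,b,\dots\}$-bounded'' if it has an upper bound that depends on $a,b,\dots$ alone.

When the rank of $A$ is large, nilpotency conditions tend to pass from the centralizers $C_{G}(a)$, $a\in A^{\#}$, to the whole group. Ward \cite{W1,W2} found this for the nilpotency of $G$ in rank $3$ and for the nilpotency of $G'$ in rank $4$. Shumyatsky \cite{shu1} bounded the nilpotency class in both situations and proposed a common generalization. His conjecture was confirmed by Acciarri and Shumyatsky \cite{AS2}, whose result reads as follows.

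\begin{thm}
\label{main}
Suppose that an elementary abelian group $A$ of order $p^{k}$, where $k\geq 3$, acts on a finite $p'$-group $G$, and let $c$ be a positive integer.
\begin{enumerate}
\item[\emph{(i)}] If all the subgroups $\gamma_{k-2}(C_{G}(a))$, $a\in A^{\#}$, are nilpotent of class at most $c$, then $\gamma_{k-2}(G)$ is nilpotent of $\{c,k,p\}$-bounded class.
\item[\emph{(ii)}] If $2^{d}+2\leq k$ and all the subgroups $C_{G}(a)^{(d)}$, $a\in A^{\#}$, are nilpotent of class at most $c$, then $G^{(d)}$ is nilpotent of $\{c,k,p\}$-bounded class.
\end{enumerate}
\end{thm}

In \cite{AS2} nilpotency is established by studying a minimal counterexample. This requires Glauberman's soluble signalizer functor theorem \cite{Gla} and a generation theorem for invariant Sylow subgroups \cite[Theorem 4.1]{AS}. The class is then bounded with the help of the Lie algebra version of Theorem \ref{main}, proved in \cite[Theorem 2.7]{shu1}, and of a recursively defined hierarchy of subalgebras. Parts (i) and (ii) need separate sets of definitions.

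The purpose of this paper is to give one short proof of both parts, in which none of these three theorems is used. We obtain nilpotency directly, without first showing that $G$ is soluble: the subgroup in question is generated by pairwise commuting $q$-subgroups, one for each prime $q$. In the Lie ring, a single commutator-closed set of eigenvectors does the work of both the Lie algebra theorem and the hierarchy of subalgebras.

Several ingredients come from earlier work, and we prove each of them in full. Lemma \ref{family} is a streamlined form of the construction of $A$-special and $\gamma$-$A$-special subgroups in \cite{AS}. The observation \eqref{key} and the counting argument in Lemma \ref{soluble} occur in \cite{AS2}. Commutators of common eigenvectors were traced back to special subgroups, for an Engel analogue of the theorem, by Acciarri and Silveira \cite[Section 5]{ASi}. Lemma \ref{graded} is a known extension of Kreknin's theorem \cite{Kr}; see Khukhro and Shumyatsky \cite{KS} and Khukhro \cite{Khu2}.

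Section 2 recalls the standard facts that we assume and contains the three lemmas just mentioned. Theorem \ref{main} is proved in Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We need the following standard properties of coprime action (see \cite[5.3.16, 6.2.2, 6.2.4]{GO}).

\begin{lemma}
\label{coprime}
Let an elementary abelian $p$-group $A$ act on a finite $p'$-group $G$, and let $q$ be a prime.
\begin{enumerate}
\item $C_{G/N}(A)=C_{G}(A)N/N$ for every $A$-invariant normal subgroup $N$.
\item Every $A$-invariant $q$-subgroup of $G$ lies in an $A$-invariant Sylow $q$-subgroup, and any two $A$-invariant Sylow $q$-subgroups are conjugate by an element of $C_{G}(A)$.
\item $G$ is generated by the subgroups $C_{G}(D)$ with $D\leq A$ and $|A:D|\leq p$.
\end{enumerate}
\end{lemma}

From now on $A$ is elementary abelian of order $p^{k}$, with $k\geq 3$, and acts on a finite $p'$-group $G$. We fix one of the following two meanings for the symbol $w$:
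\[
w(H)=\gamma_{k-2}(H),\qquad\text{or}\qquad w(H)=H^{(d)}\ \text{ with }\ 2^{d}+2\leq k .
\]
For each subgroup $B\leq A$ of order $p^{2}$ we put $H_{B}=w(C_{G}(B))$.

\begin{lemma}
\label{family}
There is a family $\X$ of $A$-invariant subgroups of $G$ with the following properties.
\begin{enumerate}
\item If $X,Y\in\X$ and $D\leq A$ has index at most $p$, then $C_{[X,Y]}(D)\in\X$.
\item The members of $\X$ generate $w(G)$.
\item If $X\in\X$, then $|A:C_{A}(X)|\leq p$ and $X$ is contained in some $H_{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the lower central series put $i^{*}=0$ and $n_{i}=i+1$; for the derived series put $i^{*}=i$ and $n_{i}=2^{i}$. In both cases the series is given by
\[
w_{0}(H)=H,\qquad w_{i+1}(H)=[w_{i}(H),w_{i^{*}}(H)].
\]
Moreover $n_{i+1}=n_{i}+n_{i^{*}}$, and $w=w_{h}$ for some $h$ with $n_{h}\leq k-2$.

Let $\X_{0}$ consist of all $A$-invariant subgroups $X$ such that $|A:C_{A}(X)|\leq p$, and let
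\[
\X_{i+1}=\{Z\in\X_{0}\mid Z\leq[X,Y]\text{ for some }X\in\X_{i},\ Y\in\X_{i^{*}}\}.
\]
We will show that $\X=\X_{h}$ is as required.

(1) We have $\X_{0}\supseteq\X_{1}\supseteq\cdots$. Indeed, the first inclusion holds by definition, and by induction the pairs $X,Y$ that define $\X_{i+1}$ are among those that define $\X_{i}$. So if $X,Y\in\X_{h}$, then $Y\in\X_{h^{*}}$ and $C_{[X,Y]}(D)\in\X_{h+1}\subseteq\X_{h}$.

(2) We check by induction that $\X_{i}$ generates $w_{i}(G)$. For $i=0$ this is Lemma \ref{coprime}(3). By the same lemma the subgroup $T$ generated by $\X_{i+1}$ is also generated by all $[X,Y]$ with $X\in\X_{i}$ and $Y\in\X_{i^{*}}$. In particular $T\leq w_{i+1}(G)$. As $\X_{i+1}\subseteq\X_{i}$, we have $[Z,Y]\leq T$ for all $Z\in\X_{i+1}$ and $Y\in\X_{i^{*}}$, so $T$ is normal in $w_{i^{*}}(G)$. Modulo $T$ the generators of $w_{i}(G)$ commute with those of $w_{i^{*}}(G)$. Hence $T=w_{i+1}(G)$.

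(3) If $X\leq w_{i}(C_{G}(E_{1}))$ and $Y\leq w_{i^{*}}(C_{G}(E_{2}))$ with $E_{1},E_{2}\leq A$, then $[X,Y]\leq w_{i+1}(C_{G}(E_{1}\cap E_{2}))$. By induction, each member of $\X_{i}$ therefore lies in $w_{i}(C_{G}(E))$ for some $E\leq A$ of index at most $p^{n_{i}}$. For $i=h$ such a subgroup $E$ contains a subgroup $B$ of order $p^{2}$, and $w(C_{G}(E))\leq H_{B}$.
\end{proof}

We turn to Lie rings. Spans are always additive spans. For subsets $U,V$ of a Lie ring, $\langle U\rangle$ is the subring generated by $U$ and $[U,V]$ is the span of all $[u,v]$ with $u\in U$, $v\in V$. Both in groups and in Lie rings, commutators are left-normed and $[U,{}_{j}V]$ means $[U,V,\dots,V]$ with $j$ copies of $V$. A subset $S$ is \emph{commutator-closed} if $[x,y]\in S$ whenever $x,y\in S$. The span of such a subset is a subring.

\begin{lemma}
\label{soluble}
Let $U_{1},\dots,U_{t}$ be subsets of a Lie ring $L$ with $[L,{}_{c+1}U_{i}]=0$ for all $i$, and let $r>tc$ be an integer. Let $M$ be the span of a commutator-closed subset $S$ of $U_{1}\cup\dots\cup U_{t}$. If $M^{(l)}=0$, then $[L,{}_{r^{l}}M]=0$.
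\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. The set of all $[x,y]$ with $x,y\in S$ is a commutator-closed subset of $S$ that spans $M'$. So by induction $V_{j}=[L,{}_{j}M']$ is zero for $j=r^{l-1}$. The identity
\[
[v,x,y]=[v,y,x]+[v,[x,y]]
\]
shows that $[V_{j},M]\leq V_{j}$ and that the elements of $M$ induce commuting operators on $V_{j}/V_{j+1}$. Among any $r$ elements of $S$ some $c+1$ lie in the same $U_{i}$, so the product of the corresponding $r$ operators is zero. Thus $[V_{j},{}_{r}M]\leq V_{j+1}$ for all $j\geq 0$, and the result follows.
\end{proof}

The next lemma is proved by Kreknin's method.

\begin{lemma}
\label{graded}
Let $L=L_{0}\oplus\dots\oplus L_{p-1}$ be a $(\Z/p\Z)$-graded Lie ring such that $[L,{}_{m}L_{0}]=0$, and put $n=(m+1)^{p-1}$. Then $L^{(n-1)}\leq L_{0}$.
\end{lemma}

\begin{proof}
We show by descending induction on $s=p-1,\dots,0$ that in every such Lie ring
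\begin{equation}
\label{descent}
L^{(f-1)}\leq\langle L_{0},\dots,L_{s}\rangle,\qquad\text{where } f=(m+1)^{p-1-s}.
\end{equation}
This is trivial for $s=p-1$, and for $s=0$ it is the lemma. Assume \eqref{descent} for some $s\geq 1$ and put $T=\langle L_{0},\dots,L_{s-1}\rangle$. The derived subring of $\langle L_{0},\dots,L_{s}\rangle$ is spanned by left-normed commutators of length at least $2$ in the generators, so $L^{(f)}\leq\sum_{i=0}^{s}[L,L_{i}]$. Taking components of degree $s$ we get
\[
L^{(f)}\cap L_{s}\leq\sum_{i=0}^{s}[L_{s-i},L_{i}]\leq T+[L_{s},L_{0}].
\]
Each $L^{(jf)}$ is a graded subring that inherits the hypothesis. With this subring in place of $L$ the last inclusion gives
\[
L^{((j+1)f)}\cap L_{s}\leq T+[L^{(jf)}\cap L_{s},L_{0}].
\]
Since $[T,L_{0}]\leq T$, after $m$ steps we reach $L^{(mf)}\cap L_{s}\leq T+[L_{s},{}_{m}L_{0}]=T$. Thus the components of $L^{(mf)}$ of degrees $0,\dots,s$ all lie in $T$. Applying \eqref{descent} to $L^{(mf)}$ we obtain $L^{((m+1)f-1)}\leq T$, which is \eqref{descent} for $s-1$.
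\end{proof}

Finally we recall the associated Lie ring (see \cite{Khu}). Let $N$ be an $A$-invariant nilpotent subgroup of $G$, write $\gamma_{i}=\gamma_{i}(N)$, and let $\omega$ be a complex primitive $p$th root of unity. For $H\leq N$ put
\[
L(H)=\Big(\bigoplus_{i\geq 1}(H\cap\gamma_{i})\gamma_{i+1}/\gamma_{i+1}\Big)\otimes_{\Z}\Z[\omega].
\]
With the bracket induced by group commutators, $L=L(N)$ is a Lie ring of the same nilpotency class as $N$, and $A$ acts on it by $\Z[\omega]$-linear automorphisms. It is generated by $(N/N')\otimes\Z[\omega]$. Hence, if $X$ runs through a family of subgroups generating $N$, the subrings $L(X)$ generate $L$. For $A$-invariant subgroups $H,K\leq N$ and for $D\leq A$ we have
\begin{equation}
\label{transfer}
[L(H),L(K)]\leq L([H,K]),\qquad C_{L(H)}(D)=L(C_{H}(D)).
\end{equation}
The first formula comes from the definition of the bracket. The second is Lemma \ref{coprime}(1) for the action of $D$ on $(H\cap\gamma_{i})/(H\cap\gamma_{i+1})$; the extension of scalars is harmless because $\Z[\omega]$ is free over $\Z$.

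By an \emph{eigenvector} we mean an element $x\in L$, possibly zero, for which there is a character $\chi\colon A\to\langle\omega\rangle$ with $x^{a}=\chi(a)x$ for all $a\in A$. Multiplication by $p$ is invertible on $L$, and the operators $|A|^{-1}\sum_{a\in A}\chi(a)^{-1}a$ are orthogonal idempotents with sum $1$. Therefore $L(H)$ is spanned by eigenvectors whenever $H$ is $A$-invariant. In the same way, each $a\in A^{\#}$ defines a $(\Z/p\Z)$-grading
\begin{equation}
\label{grading}
L=L_{0}\oplus\dots\oplus L_{p-1},\qquad L_{i}=\{x\in L\mid x^{a}=\omega^{i}x\}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Result}

Both parts of Theorem \ref{main} are contained in the following statement.

\begin{thm}
\label{explicit}
Let $A$, $G$ and $w$ be as in Section 2, and let $c\geq 1$. Suppose that $w(C_{G}(a))$ is nilpotent of class at most $c$ for every $a\in A^{\#}$. Then $w(G)$ is nilpotent of class at most $r^{e}$, where
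\[
r=cp^{2k},\qquad e=(r^{c+k}+1)^{p-1}+c+k.
\]
\end{thm}

Throughout this section we assume these hypotheses, put $N=w(G)$, and fix a family $\X$ as in Lemma \ref{family}. Let $Y\in\X$ and let $B\leq A$ have order $p^{2}$. As $C_{A}(Y)$ has index at most $p$, it contains a nontrivial element $b$ of $B$. Both $Y$ and $C_{G}(B)$ lie in $C_{G}(b)$. Taking $W=w(C_{G}(b))$, we see that
\begin{equation}
\label{key}
\text{$Y$ normalizes a nilpotent subgroup $W\geq H_{B}$ of class at most $c$.}
\end{equation}
In particular all the subgroups $H_{B}$, and hence all members of $\X$, are nilpotent. We write $O_{q}(H)$ for the Sylow $q$-subgroup of a nilpotent group $H$.

\begin{lemma}
\label{nilpotent}
The group $N$ is nilpotent.
\end{lemma}

\begin{proof}
For a prime $q$ let $N_{q}=\langle O_{q}(X)\mid X\in\X\rangle$. Together these subgroups generate $N$, so it is enough to show that each $N_{q}$ is a $q$-group and that they commute in pairs.

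Let $X\in\X$ and choose $B$ with $X\leq H_{B}$. The $q$-group $O_{q}(H_{B})$ is $A$-invariant. It is normal in $C_{G}(B)$ and so is normalized by $C_{G}(A)$. By Lemma \ref{coprime}(2) it lies in one, and therefore in every, $A$-invariant Sylow $q$-subgroup of $G$. Any such Sylow subgroup thus contains $N_{q}$.

Next let $Y\in\X$ and take $W$ as in \eqref{key}. Then $[O_{q}(X),Y]\leq O_{q}(W)$, so $[O_{q}(X),Y]$ is a $q$-group. This holds for all $X,Y\in\X$ and all $q$. Hence, for distinct primes $q_{1}$ and $q_{2}$, the subgroup $[O_{q_{1}}(X),O_{q_{2}}(Y)]$ is both a $q_{1}$-group and a $q_{2}$-group. It follows that $[N_{q_{1}},N_{q_{2}}]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Lemma \ref{nilpotent} it remains to bound the class of the Lie ring $L=L(N)$. Let $S$ be the set of all eigenvectors that lie in $L(X)$ for some $X\in\X$.

The set $S$ is commutator-closed. Indeed, let $x\in L(X)$ and $y\in L(Y)$ be eigenvectors with characters $\chi$ and $\psi$, where $X,Y\in\X$. Then $[x,y]$ is an eigenvector with character $\chi\psi$. It is fixed by $D=\ker\chi\psi$, which has index at most $p$ in $A$. By \eqref{transfer} it lies in $L(C_{[X,Y]}(D))$, and so it belongs to $S$ by Lemma \ref{family}(1). The span of $S$ is therefore a subring containing every $L(X)$, $X\in\X$. Since $\X$ generates $N$, we conclude that $S$ spans $L$.

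By \eqref{key} we have $[Y,{}_{c+1}H_{B}]\leq[W,{}_{c}W]=1$ for every $Y\in\X$ and every $B$ of order $p^{2}$. As $L$ is spanned by the subrings $L(Y)$, formula \eqref{transfer} gives
\[
[L,{}_{c+1}L(H_{B})]=0.
\]
There are fewer than $p^{2k}$ subrings $L(H_{B})$, and by Lemma \ref{family}(3) they cover $S$. Thus Lemma \ref{soluble} applies, with $r=cp^{2k}$, to every commutator-closed subset of $S$. We will use it twice.

Fix $a\in A^{\#}$ and consider the grading \eqref{grading}. Every element of $S$ lies in some $L_{i}$, so the commutator-closed set $S\cap L_{0}$ spans $L_{0}$. Since $C_{G}(a)^{(k)}\leq w(C_{G}(a))$, the derived length of $C_{G}(a)$ is at most $c+k$. By \eqref{transfer} the same is true of $L_{0}=L(C_{N}(a))$. Lemma \ref{soluble}, applied to $S\cap L_{0}$, now yields
\[
[L,{}_{m}L_{0}]=0,\qquad\text{where } m=r^{c+k}.
\]
Lemma \ref{graded}, combined with $L_{0}^{(c+k)}=0$, shows that $L^{(e)}=0$. Applying Lemma \ref{soluble} to $S$ itself we obtain $[L,{}_{r^{e}}L]=0$. Hence $L$, and with it $N$, is nilpotent of class at most $r^{e}$.
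\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
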